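\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Functional calculus and model theory on noncommutative domains]
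{Functional calculus and model theory on noncommutative domains beyond the
completely non-coisometric case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A45; 47A60; 47A20; Secondary: 46L52; 46L05; 47L75}
\keywords{Noncommutative domain, Hardy algebra, Functional calculus,
Mooney--Havin theorem, Dilation, Characteristic function, Cuntz algebra}

\begin{abstract}
Let $\cD_f$ be the noncommutative domain defined by a positive regular free
holomorphic function $f$. Popescu constructed an $F_n^\infty(\cD_f)$-functional
calculus and a functional model for the completely non-coisometric elements of
$\cD_f$, and asked whether they extend to the completely non-unitary ones.

We find the exact range of the calculus. The limits
$\lim_{r\to1}\varphi(rT)$ exist for all $\varphi\in F_n^\infty(\cD_f)$, even
weakly and along a single sequence, if and only if $T$ has a $w^*$-continuous
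calculus, if and only if $T$ is similar to a completely non-coisometric element.
The proof also shows that the noncommutative analytic Toeplitz algebra and its
quotients have weakly sequentially complete preduals.

For every $f$, we give a functional model and a complete unitary invariant for
all completely non-unitary elements of $\cD_f$, and we describe the invariants
that occur. When $f$ is a polynomial, we prove that the universal model generates
the Cuntz--Toeplitz algebra, which makes the theory concrete. In that case all
completely non-unitary tuples have the calculus only when $n=1$, and the
characteristic function alone classifies them only when, in addition, $f$ is
linear.
\end{abstract}

\maketitle

\section*{Introduction}

Two theorems lie at the base of the Sz.-Nagy--Foia\c s theory \cite{SzF}. A
completely non-unitary (c.n.u.) contraction has a $w^*$-continuous
$H^\infty$-functional calculus, and it is determined by its characteristic
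function. Popescu extended both to completely non-coisometric (c.n.c.) row
contractions \cite{Po-charact}, \cite{Po-funct}. Ball and Vinnikov \cite{BV}
carried the model over to c.n.u.\ row contractions by adding a second invariant.
The row contractions with a $w^*$-continuous calculus were studied by Davidson,
Li, and Pitts \cite{DLP}, Muhly and Solel \cite{MS}, and Kennedy \cite{Ke}.

In \cite{Po}, Popescu developed this theory on the noncommutative domains
$$
\cD_f(\cH):=\Bigl\{T\in B(\cH)^n:\ \sum_{|\alpha|\ge1}a_\alpha T_\alpha
T_\alpha^*\le I\Bigr\},
$$
where $f=\sum a_\alpha X_\alpha$ is a positive regular free holomorphic function.
He proved that, for a c.n.c.\ tuple $T$, the limit
$\varphi(T)=\text{\rm SOT-}\lim_{r\to1}\varphi(rT)$ defines a functional calculus
on the Hardy algebra $F_n^\infty(\cD_f)$, and that the characteristic function
$\Theta_{f,T}$ is a complete unitary invariant. He left open whether these two
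theorems extend to c.n.u.\ tuples. The c.n.c.\ hypothesis is still present in the
calculus for more general domains \cite{Po-24} and in the recent model of Martin
and Sampat \cite{MaSa}. The present paper answers both questions.

Section \ref{S1} fixes the notation. In Section \ref{S2}, we construct peak
elements in the noncommutative analytic Toeplitz algebra $F_N^\infty$,
$1\le N\le\infty$. They show that $F_N^\infty$ and its quotients by $w^*$-closed
ideals have weakly sequentially complete preduals. For $N=1$ this is the theorem
of Mooney \cite{Mo} and Havin \cite{Ha}, which we use. The same preduals were
shown to be unique by Kennedy and Yang \cite{KY}.

In Section \ref{S3}, we prove that the following are equivalent for every $f$
and every $T\in\cD_f(\cH)$:
\begin{enumerate}
\item[(a)] $T$ has a $w^*$-continuous $F_n^\infty(\cD_f)$-functional calculus;
\item[(b)] along one sequence $r_k\to1$, the operators $\varphi(r_kT)$ converge
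weakly for each $\varphi\in F_n^\infty(\cD_f)$;
\item[(c)] $T$ is similar to a c.n.c.\ element of $\cD_f(\cH)$;
\item[(d)] the Bessel vectors of $T$, defined in Section \ref{S1}, are dense in
$\cH$.
\end{enumerate}
Thus we know exactly when Popescu's formula makes sense. For
$f=X_1+\cdots+X_n$, the equivalence of (a) and (d) is due to \cite{DLP} and
\cite{MS}, and for general $f$ it could be extracted from \cite{MS}. As far as we
know, the characterizations (b) and (c), and the results of Section \ref{S2}, are
new even for the unit ball with $n\ge2$. For commuting tuples we show that the
only obstruction is a normal coisometric summand. This extends to every $f$ a
theorem of Clou\^atre and Davidson \cite{CD}; see \cite{BHM} for unitarily
invariant kernels.

Section \ref{S4} shows that each $T\in\cD_f(\cH)$ has a unique minimal extremal
dilation. This supplies the notions of unitary and c.n.u.\ tuple in $\cD_f$. In
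Section \ref{S5}, we prove that, for a polynomial $f$, the universal model $W$
and the left creation operators $S$ satisfy
$$
\overline{\rm span}\{W_\alpha W_\beta^*\}=C^*(W_1,\ldots,W_n)=C^*(S_1,\ldots,S_n).
$$
The first equality is an assumption in the uniqueness theorem for dilations in
\cite[\S3.3]{Po}. It follows that the unitary tuples correspond to the
representations of the Cuntz algebra, and that they are exactly the coisometric
tuples whose row $[T_1,\ldots,T_n]$ is injective.

In Section \ref{S6}, we attach to $T$ a characteristic pair
$(\Theta_T,\Omega_T)$. Here $\Theta_T$ is $\Theta_{f,T}$ up to null summands, and
$\Omega_T$ is a positive definite kernel on the free semigroup. For every $f$,
this pair is a complete unitary invariant for c.n.u.\ tuples and gives a
functional model, and we determine which pairs occur. The idea of a second
invariant is that of \cite{BV}. One can apply \cite{BV} to the row contraction
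$[\sqrt{a_\alpha}\,T_\alpha]$, but this ignores the relations among its entries
and does not say which invariants come from $\cD_f$.

Finally, for polynomials we decide when the two theorems of \cite{Po} extend
verbatim. All c.n.u.\ tuples have the calculus if and only if $n=1$, and
$\Theta_{f,T}$ classifies them if and only if $n=1$ and $f$ is linear. This
dichotomy and the results of Section \ref{S5} are proved only for polynomials,
and the identity $C^*(W)=C^*(S)$ fails in general (Remark \ref{nonpoly}).

\section{The domain $\cD_f$ and the associated row contraction}\label{S1}

This section collects the results that we quote and introduces Bessel vectors.
Hilbert spaces are separable, except in Section \ref{S2}.

Let $\FF_n^+$ be the free semigroup with generators $g_1,\ldots,g_n$ and identity
$g_0$. Let $F^2$ be the full Fock space, with orthonormal basis
$\{e_\alpha\}_{\alpha\in\FF_n^+}$ and vacuum $1=e_{g_0}$, and let
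$S_ie_\alpha=e_{g_i\alpha}$. We fix $f=\sum_{|\alpha|\ge1}a_\alpha X_\alpha$ with
$a_\alpha\ge0$, $a_{g_i}>0$, and
$\limsup_k(\sum_{|\alpha|=k}a_\alpha^2)^{1/2k}<\infty$. For $T\in\cD_f(\cH)$, put
$$
\Phi_T(X):=\sum_{|\alpha|\ge1}a_\alpha T_\alpha XT_\alpha^*,\qquad
\Delta_T:=(I-\Phi_T(I))^{1/2}.
$$
The tuple is \emph{coisometric} if $\Delta_T=0$, and \emph{pure} if
$\Phi_T^k(I)\to0$ strongly. Set $b_{g_0}=1$, and let $b_\beta$ be the sum of
$a_{\alpha_1}\cdots a_{\alpha_k}$ over all factorizations
$\beta=\alpha_1\cdots\alpha_k$ into nonempty words. Then
\begin{equation}\label{sumPhi}
\sum_{k\ge0}\Phi_T^k(D)=\sum_{\beta}b_\beta T_\beta DT_\beta^*,\qquad D\ge0,
\end{equation}
as quadratic forms. The universal model is
$W_ie_\alpha=(b_\alpha/b_{g_i\alpha})^{1/2}e_{g_i\alpha}$, and
$F_n^\infty(\cD_f)$ is the $w^*$-closed unital algebra that it generates. A
\emph{dilation} of $T$ is a tuple $V\in\cD_f(\cK)$ with $\cK\supseteq\cH$ and
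$V_i^*|_\cH=T_i^*$.

Let $\Gamma:=\{\alpha:a_\alpha>0\}$ and $N:=\operatorname{card}\Gamma\le\infty$.
We associate with $T$ the row contraction
$C(T):=[\sqrt{a_\alpha}\,T_\alpha]_{\alpha\in\Gamma}$. We need the following
facts from \cite[\S\S1.1--1.4, 3.3, 3.4]{Po}.
\begin{enumerate}
\item[(P1)] $b_\alpha b_\beta\le b_{\alpha\beta}$ and
$\|W_\alpha\|=b_\alpha^{-1/2}$. The tuple $W$ is pure, and
$\Delta_W=P_\CC$ is the projection onto $\CC1$.
\item[(P2)] The Poisson kernel $K_T:\cH\to F^2\otimes\overline{\Delta_T\cH}$,
$K_Th=\sum_\alpha\sqrt{b_\alpha}\,e_\alpha\otimes\Delta_TT_\alpha^*h$, satisfies
$K_TT_i^*=(W_i^*\otimes I)K_T$. It is isometric exactly when $T$ is pure, and
injective exactly when $T$ is c.n.c.
\item[(P3)] The assignment $W_\alpha W_\beta^*\mapsto T_\alpha T_\beta^*$ extends
to a unital completely contractive map on
$\overline{\rm span}\{W_\alpha W_\beta^*\}$.
\item[(P4)] If $\varphi\in F_n^\infty(\cD_f)$ has Fourier series
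$\sum c_\alpha W_\alpha$ and $0\le r<1$, then
$\varphi(rT):=\sum_k\sum_{|\alpha|=k}r^kc_\alpha T_\alpha$ converges in norm. The
tuple $rT$ is pure, and $\varphi\mapsto\varphi(rT)$ is a $w^*$-continuous unital
completely contractive homomorphism. If $T$ is c.n.c., then $\varphi(rT)$
converges strongly as $r\to1$, and the limit is again such a homomorphism. For
$T=W$ the limit is $\varphi$.
\item[(P5)] Every $T$ has a dilation $(W\otimes I)\oplus U$ with $U$ coisometric.
\item[(P6)] The characteristic function $\Theta_{f,T}$ maps
$F^2\otimes\overline{\rm range}\,(I-C(T)^*C(T))$ into
$F^2\otimes\overline{\Delta_T\cH}$. It is \emph{multi-analytic}, that is, it
intertwines the ampliations of each $W_i$, and
$I-\Theta_{f,T}\Theta_{f,T}^*=K_TK_T^*$.
\end{enumerate}

Let $L=(L_\alpha)_{\alpha\in\Gamma}$ be the left creation operators on the full
Fock space $F^2_N$ over the alphabet $\Gamma$, and let $F_N^\infty$ be the
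$w^*$-closed unital algebra that they generate. We write $G(0):=\ip{G1,1}$. By
\cite{Po-isometric}, a row contraction on $\cH$ has a unique minimal isometric
dilation, whose restriction to $\cH^\perp$ is a multiple of $L$. In any isometric
dilation, the invariant subspace generated by $\cH$ is reducing.

If $T$ is pure, the minimal isometric dilation of $C(T)$ is itself a multiple of
$L$. Compression then gives a $w^*$-continuous unital completely contractive
homomorphism
$$
\rho_T:F_N^\infty\to B(\cH),\qquad \rho_T(L_\alpha)=\sqrt{a_\alpha}\,T_\alpha .
$$
Checking on polynomials, we see that $\rho_W$ maps into $F_n^\infty(\cD_f)$ and
that
\begin{equation}\label{comp}
\rho_{rT}(G)=\rho_W(G)(rT),\qquad G\in F_N^\infty,\ T\in\cD_f(\cH),\ 0\le r<1.
\end{equation}

We call $z\in\cH$ a \emph{Bessel vector} for $T$ if, for some $c>0$,
\begin{equation}\label{bessel}
\sum_\beta b_\beta|\ip{h,T_\beta z}|^2\le c^2\|h\|^2,\qquad h\in\cH.
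\end{equation}
The left side equals $\sum_\sigma|\ip{h,C(T)_\sigma z}|^2$, where $\sigma$ runs
over the words in the alphabet $\Gamma$. Since $\{\sqrt{b_\beta}W_\beta1\}$ and
$\{L_\sigma1\}$ are orthonormal bases, \eqref{bessel} is equivalent to each of
the following inequalities, required for all polynomials $q$:
\begin{equation}\label{bessel2}
\|q(T)z\|\le c\,\|q(W)1\|,\qquad\qquad \|q(C(T))z\|\le c\,\|q(L)1\|.
\end{equation}
The Bessel vectors form a linear manifold, whose closure we denote by $\cH_a$.

\begin{lemma}\label{basic}
Let $T\in\cD_f(\cH)$.
\begin{enumerate}
\item[(i)] $\cH_a$ is invariant under $T_1,\ldots,T_n$.
\item[(ii)] If $D\ge0$ and the partial sums of $\sum_k\Phi_T^k(D)$ are bounded,
then $D\cH\subseteq\cH_a$. In particular, $\Delta_T\cH\subseteq\cH_a$.
\item[(iii)] If $z\in\cH_a$ and $\varphi\in F_n^\infty(\cD_f)$, then
$\varphi(T)z:=\lim_{r\to1}\varphi(rT)z$ exists in norm. The functional
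$\varphi\mapsto\ip{\varphi(T)z,h}$ is $w^*$-continuous for each $h\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the second inequality in \eqref{bessel2}, because
$\|q(L)L_\alpha1\|=\|q(L)1\|$. By \eqref{sumPhi}, the range of $D^{1/2}$ consists
of Bessel vectors, and this gives (ii). For a Bessel vector $z$, let
$X:F^2\to\cH$ be the bounded operator with $Xq(W)1=q(T)z$. Then
$\varphi(rT)z=X\varphi(rW)1\to X\varphi1$, which proves (iii) for such $z$. The
bound $\|\varphi(rT)\|\le\|\varphi\|$ extends it to $\cH_a$.
\end{proof}

\section{Peak elements and a Mooney--Havin theorem for $F_N^\infty$}\label{S2}

Here $1\le N\le\infty$ is arbitrary. Our aim is to produce a contraction in
$F_N^\infty$ that peaks at a given singular vector. Peak elements play this role
in the work of Amar and Lederer \cite{AL} and Ueda \cite{Ue}. We obtain them from
a separation argument and a factorization.

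Let $\mathfrak A$ be either $F_N^\infty$ or the algebra of polynomials in $L$,
and let $\rho:\mathfrak A\to B(\cK)$ be linear. A vector $z\in\cK$ is
\emph{$\rho$-bounded} if $\|\rho(G)z\|\le c\|G1\|$ for some $c$ and all
$G\in\mathfrak A$.

\begin{lemma}\label{separation}
If $y\in\cK$ is orthogonal to all $\rho$-bounded vectors, then there is a
sequence $G_j\in\mathfrak A$ such that $\sum_j\|G_j1\|^2\le1$ and
$$
\sum_j\|\rho(G_j)z\|^2=\infty\qquad\text{whenever }\ \ip{z,y}\ne0.
$$
\end{lemma}

\begin{proof}
We may assume that $\|y\|=1$. For $m\ge1$, the set
$Z_m:=\{z:\|z\|\le1,\ \re\ip{z,y}\ge1/m\}$ is convex and weakly compact, and it
contains no $\rho$-bounded vector. Hence it is covered by the weakly open sets
$\{z:\|\rho(G)z\|>1\}$ with $\|G1\|^2\le2^{-m}$. Let $G_1,\ldots,G_l$ give a
finite subcover. The set
$$
\{t\in\RR^l:\ \text{for some } z\in Z_m,\ t_j\ge\|\rho(G_j)z\|^2
\text{ for all } j\}
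$$
is convex and disjoint from $(-\infty,1]^l$. A separating hyperplane yields
$\lambda_j\ge0$ with $\sum\lambda_j=1$ and $\sum\lambda_j\|\rho(G_j)z\|^2\ge1$ on
$Z_m$. Moreover, $\sum\lambda_j\|G_j1\|^2\le2^{-m}$.

Arrange the elements $\sqrt{\lambda_j}\,G_j$ obtained for $m=1,2,\ldots$ in one
sequence. If $\ip{z,y}\ne0$, a fixed multiple of $z$ belongs to $Z_m$ for all
large $m$, so the series diverges.
\end{proof}

The next lemma is a form of the Smirnov factorization of \cite{AHMR} and
\cite{JM}. We include a proof of the version that we need.

\begin{lemma}\label{smirnov}
Let $G_j\in F_N^\infty$ satisfy $\sum_j\|G_j1\|^2\le1$. There is
$v\in F_N^\infty$ with $\|I-v\|\le1$ and $\frac12\le v(0)\le1$ which has the
following property. If $\rho:F_N^\infty\to B(\cK)$ is a unital completely
contractive homomorphism, $y\in\cK$, and $z=\rho(v)y$, then
\begin{equation}\label{key}
\|z\|^2+\sum_j\|\rho(G_j)z\|^2\le\re\ip{z,y}.
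\end{equation}
\end{lemma}

\begin{proof}
Choose finite sets of words increasing to the set of all words, and let $G_{j,m}$
be the truncation of the Fourier series of $G_j$ to the $m$th set. Put
$A_m:=\sum_{j\le m}G_{j,m}^*G_{j,m}$. Since
$L_\alpha^*L_\beta=\delta_{\alpha\beta}I$, there is a polynomial $F_m$ in $L$
with $\re F_m=A_m$ and $F_m(0)=\ip{A_m1,1}\in[0,1]$. The spectrum of $F_m$ lies
in the closed right half-plane. Hence $v_m:=(I+F_m)^{-1}$ belongs to
$F_N^\infty$, and $\frac12\le v_m(0)\le1$. The identity
$\re v_m=v_m^*(I+A_m)v_m$ says that the column with entries
$$
I-2v_m,\quad 2G_{1,m}v_m,\quad\ldots,\quad 2G_{m,m}v_m
$$
is an isometry.

Pass to a subsequence along which $v_m\to v$ in the weak operator topology. Each
Fourier coefficient of a product is a finite sum of products of coefficients. So
the bounded sequence $G_{j,m}v_m$ tends weakly to $G_jv$. It follows that, for
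every $l$, the column with entries $I-2v,2G_1v,\ldots,2G_lv$ is a contraction.
In particular, $\|I-v\|\le1$. Applying $\rho$, we obtain
$\|y-2z\|^2+4\sum_j\|\rho(G_j)z\|^2\le\|y\|^2$, which is \eqref{key}.
\end{proof}

The Mooney--Havin theorem \cite{Mo}, \cite{Ha} states that the pointwise limit of
a sequence of $w^*$-continuous functionals on $H^\infty$ is $w^*$-continuous.

\begin{lemma}\label{MH}
Let $u\in F_N^\infty$ satisfy $\|u\|\le1$ and $|u(0)|<1$. Then $u^m\to0$ in the
$w^*$-topology. If $\mu$ is the pointwise limit of a sequence of $w^*$-continuous
functionals on $F_N^\infty$, then $\mu(Gu^m)\to0$ for every $G\in F_N^\infty$.
\end{lemma}

\begin{proof}
The basis vectors indexed by the suffixes of a given word span a finite
dimensional $u^*$-invariant subspace. On it, $u^*$ is triangular with diagonal
entries $\overline{u(0)}$. Hence $u^{*m}\to0$ strongly. So $u$ is a c.n.u.\
contraction, and $\psi\mapsto\psi(u)$ is a $w^*$-continuous map from $H^\infty$
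into $F_N^\infty$ \cite{SzF}. By the Mooney--Havin theorem,
$\psi\mapsto\mu(G\psi(u))$ is $w^*$-continuous on $H^\infty$. Now take
$\psi(\zeta)=\zeta^m$.
\end{proof}

\begin{theorem}\label{wsc}
A bounded functional $\mu$ on $F_N^\infty$ is $w^*$-continuous if and only if
$\mu(Gu^m)\to0$ for all $G,u\in F_N^\infty$ with $\|u\|\le1$ and $|u(0)|<1$.
Consequently, the predual of $F_N^\infty$ is weakly sequentially complete, and so
is the predual of its quotient by any $w^*$-closed ideal.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{MH}. For sufficiency, extend $\mu$ to
$B(F_N^2)$ and write $\mu(G)=\ip{\rho(G)\xi,\eta}$, where $\rho$ is the
restriction of a unital $*$-representation. Decompose $\xi=x+y$, where $x$ is in
the closure of the $\rho$-bounded vectors and $y$ is orthogonal to them. As in
Lemma \ref{basic}(iii), the functional $G\mapsto\ip{\rho(G)x,\eta}$ is
$w^*$-continuous.

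Apply Lemma \ref{separation} to $y$, and then Lemma \ref{smirnov}. By
\eqref{key}, the vector $z=\rho(v)y$ satisfies $\sum\|\rho(G_j)z\|^2<\infty$. So
$\ip{z,y}=0$, and \eqref{key} gives $z=0$. Thus $u:=I-v$ satisfies $\|u\|\le1$,
$|u(0)|\le\frac12$, and $\rho(u)y=y$. Therefore
$$
\mu(Gu^m)=\ip{\rho(Gu^m)x,\eta}+\ip{\rho(G)y,\eta}\longrightarrow\ip{\rho(G)y,\eta}.
$$
By hypothesis this limit is zero, so $\mu$ is $w^*$-continuous.

Weak sequential completeness now follows from Lemma \ref{MH} and the uniform
boundedness principle. It passes to the predual of a quotient, which is a closed
subspace of the predual of $F_N^\infty$.
\end{proof}

The quotients in Theorem \ref{wsc} include the multiplier algebras of the
Drury--Arveson space and of the other irreducible complete Nevanlinna--Pick
spaces (see \cite{KY}).

\section{The range of the $F_n^\infty(\cD_f)$-functional calculus}\label{S3}

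We now identify, for an arbitrary $T\in\cD_f(\cH)$, the vectors on which radial
limits exist. This leads to the first main theorem.

\begin{theorem}\label{local}
Let $T\in\cD_f(\cH)$, let $r_k\in[0,1)$ tend to $1$, and let $y$ be a nonzero
vector in $\cH_a^\perp$.
\begin{enumerate}
\item[(i)] There is $w\in F_n^\infty(\cD_f)$ such that $\|w\|\le1$, $w^m\to0$ in
the $w^*$-topology, and $\|w(rT)y-y\|\to0$ as $r\to1$.
\item[(ii)] There is $\varphi\in F_n^\infty(\cD_f)$ for which the sequence
$\ip{\varphi(r_kT)y,y}$ diverges.
\end{enumerate}
Consequently, $\cH_a$ is exactly the set of $h\in\cH$ such that $\varphi(r_kT)h$
converges weakly for every $\varphi\in F_n^\infty(\cD_f)$.
\end{theorem}

\begin{proof}
Define $\rho(q(L)):=q(C(T))$ on polynomials. By \eqref{bessel2}, the
$\rho$-bounded vectors are the Bessel vectors. Lemma \ref{separation} gives
polynomials $G_j$, and Lemma \ref{smirnov} gives $v$. Put $z_r:=\rho_{rT}(v)y$.
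By \eqref{key},
\begin{equation}\label{zr}
\|z_r\|^2+\sum_j\|\rho_{rT}(G_j)z_r\|^2\le\re\ip{z_r,y}\le\|y\|^2.
\end{equation}
Let $z$ be the weak limit of $z_r$ along some sequence $r\to1$. Since $G_j$ is a
polynomial, $\rho_{rT}(G_j)\to\rho(G_j)$ in norm. So \eqref{zr} gives
$\sum_j\|\rho(G_j)z\|^2\le\|y\|^2$, and hence $\ip{z,y}=0$. It follows that
$\ip{z_r,y}\to0$ as $r\to1$, and then $\|z_r\|\to0$ by \eqref{zr}.

With $u:=I-v$, we thus have $\rho_{rT}(u)y\to y$. By \eqref{comp} and Lemma
\ref{MH}, the element $w:=\rho_W(u)$ satisfies (i).

Suppose that (ii) fails. By \eqref{comp}, the $w^*$-continuous functionals
$G\mapsto\ip{\rho_{r_kT}(G)y,y}$ converge pointwise on $F_N^\infty$ to some
$\mu$. Since $\rho_{rT}(u)$ is a contraction and $\rho_{rT}(u)y\to y$, we have
$\mu(u^m)=\|y\|^2$ for every $m$. This contradicts Lemma \ref{MH}.

Finally, let $h=x+y$ with $x\in\cH_a$ and $y\in\cH_a^\perp$. If $y=0$, Lemma
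\ref{basic}(iii) applies. Otherwise the invariance of $\cH_a$ gives
$\ip{\varphi(r_kT)h,y}=\ip{\varphi(r_kT)y,y}$, and (ii) applies.
\end{proof}

\begin{theorem}\label{calculus}
Let $f$ be any positive regular free holomorphic function, and let
$T\in\cD_f(\cH)$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The map $W_i\mapsto T_i$ extends to a $w^*$-continuous unital
homomorphism of $F_n^\infty(\cD_f)$.
\item[(ii)] For each $\varphi\in F_n^\infty(\cD_f)$, the limit
$\text{\rm SOT-}\lim_{r\to1}\varphi(rT)$ exists.
\item[(iii)] There is a sequence $r_k\in[0,1)$, $r_k\to1$, such that
$\varphi(r_kT)$ converges in the weak operator topology for each
$\varphi\in F_n^\infty(\cD_f)$.
\item[(iv)] $\cH_a=\cH$.
\item[(v)] There is an invertible $X$ such that $X^{-1}TX$ is a c.n.c.\ element
of $\cD_f(\cH)$.
\end{enumerate}
In this case the homomorphism in {\rm(i)} is the limit in {\rm(ii)}, and it is
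completely contractive. Given $\epsilon>0$, one can choose $X$ so that
$\|X\|\|X^{-1}\|\le1+\epsilon$ and $X^{-1}TX$ has an injective defect operator.
\end{theorem}

\begin{proof}
A homomorphism as in (i) is bounded, so it sends $\varphi(rW)$ to $\varphi(rT)$.
Since $\varphi(rW)\to\varphi$ in the $w^*$-topology, it is the weak limit of the
complete contractions $\varphi\mapsto\varphi(rT)$. Thus (i) implies (iii).
Clearly (ii) implies (iii), and (iii) implies (iv) by Theorem \ref{local}.
Applying (P4) to $X^{-1}TX$ shows that (v) implies (i) and (ii).

Assume (iv). Choose Bessel vectors $z_j$ with dense span, scaled so that their
constants in \eqref{bessel} satisfy $\sum c_j^2\le1$. The positive operator
$D:=\sum_j\ip{\,\cdot\,,z_j}z_j$ is injective. By \eqref{sumPhi},
$Q:=\sum_k\Phi_T^k(D)\le I$, and $Q-\Phi_T(Q)=D$. Let $X:=(I+\epsilon Q)^{1/2}$
and $T':=X^{-1}TX$. Then
$$
I-\Phi_{T'}(I)=X^{-1}\bigl(X^2-\Phi_T(X^2)\bigr)X^{-1}
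=X^{-1}(\Delta_T^2+\epsilon D)X^{-1}
$$
is positive and injective. Hence $T'\in\cD_f(\cH)$, and $K_{T'}$ is injective.
This proves (v) and the last assertion.
\end{proof}

A tuple satisfying these conditions is called \emph{absolutely continuous}. If
its calculus vanishes on a $w^*$-closed ideal $J$, it factors through
$F_n^\infty(\cD_f)/J$, which is the Hardy algebra of the variety defined by $J$
\cite[\S1.5]{Po}. For commuting tuples the obstruction splits off.

\begin{theorem}\label{commuting}
If $T\in\cD_f(\cH)$ is a commuting tuple, then $\cH_a$ reduces $T$. The
restriction to $\cH_a$ is absolutely continuous, and the restriction to
$\cH_a^\perp$ is a coisometric tuple of normal operators.
\end{theorem}

\begin{proof}
Let $0\ne y\in\cH_a^\perp$, and take $w$ from Theorem \ref{local}(i). The
contraction $w(rT)$ commutes with $T_i$, so $w(rT)T_iy\to T_iy$. Hence also
$w(rT)^{*m}T_iy\to T_iy$ for each $m$. For $z\in\cH_a$, Lemma \ref{basic}(iii)
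gives
$$
\ip{T_iy,z}=\lim_{r\to1}\ip{T_iy,w^m(rT)z}=\ip{T_iy,w^m(T)z},
$$
and the right side tends to $0$ as $m\to\infty$. Thus $\cH_a$ is reducing, and
$T|_{\cH_a}$ satisfies Theorem \ref{calculus}(iv).

We may now assume that $\cH_a=\{0\}$. Then $\Phi_T(I)=I$ by Lemma
\ref{basic}(ii). Commutativity gives $\Phi_T(T_i)=T_i$ and $\Phi_T(T_i^*)=T_i^*$,
and therefore
$$
D:=\sum_{|\alpha|\ge1}a_\alpha[T_\alpha,T_i^*][T_\alpha,T_i^*]^*
=\Phi_T(T_i^*T_i)-T_i^*T_i.
$$
The partial sums of $\sum\Phi_T^k(D)$ telescope and are bounded. So $D=0$ by
Lemma \ref{basic}(ii), and in particular $[T_i,T_i^*]=0$.
\end{proof}

For pure tuples, \cite[\S1.4]{Po} also proves that
$\varphi(rT)^*\to\varphi(T)^*$ strongly. This part of the theorem does not
extend, even to c.n.c.\ tuples.

\begin{example}
Let $f=X_1+X_2$, $0<t_k<1$, and $s_k=(1-t_k^2)^{1/2}$. On an orthonormal basis
$\{x_k\}_{k\ge0}$, define $T_1x_k=t_kx_k$, $T_2x_{k+1}=s_kx_k$, and $T_2x_0=0$.
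Then $\Phi_T(I)=I$. Also $\sum_\beta\|T_\beta x_k\|^2<\infty$ for each $k$, so
$T$ is absolutely continuous.

The operators $Y_k:=s_k(I-t_kS_1)^{-1}S_2$ are isometries with
$S_1^*Y_k=t_kY_k$. For $0<\epsilon_{k+1}\le\epsilon_k/2<1/2$, put
$$
q_k(\zeta):=\frac{\zeta-t_k}{1-t_k\zeta}\cdot
\frac{\epsilon_k(1-\zeta)}{(1+\epsilon_k-\zeta)^2}.
$$
Since $|1+\epsilon_k-\zeta|\ge\max(\epsilon_k,|1-\zeta|)$ on the unit disc,
$\sum|q_k|^2$ is bounded there. Since $q_k(S_1)^*Y_k=0$, the terms of
$\varphi:=\sum_kY_0\cdots Y_{k-1}q_k(S_1)$ have orthogonal ranges. Hence
$\varphi\in F_2^\infty$, and
$$
\ip{\varphi(rT)x_k,x_0}=q_k(rt_k)\prod_{j<k}\frac{rs_j^2}{1-rt_j^2}.
$$
Letting $r\to1$, we get $\varphi(T)^*x_0=0$.

Now let $r_k=1-\epsilon_k$ and choose the parameters inductively. First take
$\epsilon_k$ so small that the product is at least $1/2$ at $r=r_k$. Then take
$t_k$ so close to $1$ that $|q_k(r_kt_k)|\ge1/5$; the limit as $t_k\to1$ is
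$1/4$. Then $\|\varphi(r_kT)^*x_0\|\ge1/10$ for all $k$. By Theorem
\ref{calculus}(v), strong convergence of the adjoints also fails for a c.n.c.\
tuple.
\end{example}

\section{Extremal dilations and unitary tuples}\label{S4}

In this section we single out a canonical dilation in $\cD_f$. The construction
is the maximal piece of \cite{BBD} and \cite[\S3.3]{Po}, applied to $C(T)$. See
\cite{DK} for extremal coextensions in general.

A dilation $V$ of $T$ on $\cK$ is \emph{minimal} if
$\cK=\bigvee_\alpha V_\alpha\cH$. A tuple $V\in\cD_f(\cK)$ is \emph{extremal} if
$\cK$ reduces every dilation of $V$. Direct sums and direct summands of extremal
tuples are extremal. We call a tuple \emph{unitary} if it is extremal and
coisometric, and \emph{completely non-unitary} if it has no nonzero unitary
direct summand. For $f=X_1+\cdots+X_n$, the extremal tuples are the row
isometries, so these are the usual notions.

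\begin{theorem}\label{dilation}
Every $T\in\cD_f(\cH)$ has a minimal extremal dilation $V$, acting on a space
$\cK$, with the following properties.
\begin{enumerate}
\item[(i)] If $V'$ is any extremal dilation of $T$, then
$\bigvee_\alpha V'_\alpha\cH$ reduces $V'$. The restriction of $V'$ to this
subspace is unitarily equivalent to $V$ by a unitary that fixes $\cH$ pointwise.
\item[(ii)] The restriction of $V$ to the invariant subspace $\cK\ominus\cH$ is a
pure element of $\cD_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
A row contraction $Y=(Y_\alpha)_{\alpha\in\Gamma}$ has the form $C(T)$ exactly
when it is annihilated by the polynomials
$$
q_\alpha(Y):=Y_\alpha-
\Bigl(\frac{a_\alpha}{a_{g_{i_1}}\cdots a_{g_{i_k}}}\Bigr)^{1/2}
Y_{g_{i_1}}\cdots Y_{g_{i_k}},\qquad \alpha=g_{i_1}\cdots g_{i_k}\in\Gamma.
$$
For a row isometry $\wt V$ on $\wt\cK$, let $\wt\cK^\flat$ be the orthogonal
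complement of the invariant subspace generated by the ranges of all
$q_\alpha(\wt V)$. This is the largest co-invariant subspace on which the
compression of $\wt V$ is annihilated by every $q_\alpha$. The operation $\flat$
respects direct sums.

Let $\wt V$ on $\wt\cK$ be the minimal isometric dilation of $C(T)$, and put
$\cK:=\wt\cK^\flat\supseteq\cH$. The compression of $\wt V$ to $\cK$ is $C(V)$
for a dilation $V$ of $T$. Projecting the equality
$\wt\cK=\bigvee\wt V_\sigma\cH$ onto $\cK$ shows that $V$ is minimal. The space
$\cK\ominus\cH$ is co-invariant for $\wt V|_{\wt\cK\ominus\cH}$, which is a
multiple of $L$. This proves (ii).

Let $V'$ on $\cK'$ be a dilation of $V$, and let $\wt V'$ on $\wt\cK'$ be the
minimal isometric dilation of $C(V')$. The subspace $\bigvee\wt V'_\sigma\cK$
reduces $\wt V'$ and carries a minimal isometric dilation of $C(V)$. Since
$\wt V$ is also one, we may write $\wt\cK'=\wt\cK\oplus\wt\cK''$. Then
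$$
\cK\subseteq\cK'\subseteq(\wt\cK')^\flat=\cK\oplus(\wt\cK'')^\flat,
$$
and $\cK$ reduces the compression of $\wt V'$ to the last space. Hence $\cK$
reduces $V'$, and $V$ is extremal.

Finally, let $V'$ on $\cK'$ be an extremal dilation of $T$, and define $\wt V'$
as before. The compression to $(\wt\cK')^\flat$ gives a minimal dilation of $V'$,
so $(\wt\cK')^\flat=\cK'$ by extremality. Identify $\bigvee\wt V'_\sigma\cH$ with
$\wt\cK$ and write $\wt\cK'=\wt\cK\oplus\wt\cK''$. Then
$\cK'=\cK\oplus(\wt\cK'')^\flat$, which proves (i).
\end{proof}

\begin{proposition}\label{wold}
The extremal tuples are, up to unitary equivalence, the tuples
$$
V=(W\otimes I_\cG)\oplus U\quad\text{on}\quad \cK=(F^2\otimes\cG)\oplus\cK_u,
$$
with $U$ unitary. If $V$ is the minimal extremal dilation of $T$, then $\cG$ can
be identified with $\overline{\Delta_T\cH}$ so that
$P_{F^2\otimes\cG}|_\cH=K_T$. The subspaces that reduce $T$ to a unitary tuple
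are the reducing subspaces of $U$ contained in $\cH$. In particular, $T$ is
uniquely the direct sum of a unitary tuple and a c.n.u.\ tuple.
\end{proposition}

\begin{proof}
Consider a tuple $V'=(W\otimes I_{\cG'})\oplus U'$ with $U'$ coisometric. The
projection onto any reducing subspace commutes with $\lim_k\Phi_{V'}^k(I)$, which
is the projection onto the second summand. It also commutes with the operators
$V'_\alpha\Delta_{V'}^2V'^*_\beta=W_\alpha P_\CC W_\beta^*\otimes I$, which are
multiples of matrix units. Hence
\begin{equation}\label{reducing}
\text{each reducing subspace is of the form } (F^2\otimes\cG_0)\oplus\cR,
\text{ where $\cR$ reduces } U'.
\end{equation}
By (P5), an extremal tuple is a direct summand of such a $V'$, so it has the
stated form.

For the converse it suffices to show that $W$ is extremal. If $V'$ dilates $W$,
then $\|V'_\alpha1\|\le b_\alpha^{-1/2}$ by (P1) and (P3). The projection of
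$V'_\alpha1$ onto $F^2$ is $W_\alpha1$, whose norm is $b_\alpha^{-1/2}$. Hence
$V'_\alpha1=W_\alpha1$, and $F^2$ is invariant under $V'$.

Now let $V$ be the minimal extremal dilation of $T$. For $h\in\cH$, let
$Bh\in\cG$ be the constant term of $P_{F^2\otimes\cG}h$. Then
$B^*B=P_\cH\Delta_V^2|_\cH=\Delta_T^2$. If $d\perp B\cH$, then $1\otimes d$ is
orthogonal to every $V_\alpha\cH$, so $d=0$. We may therefore take
$\cG=\overline{\Delta_T\cH}$ and $B=\Delta_T$. The coefficient of $e_\alpha$ in
$P_{F^2\otimes\cG}h$ is $\sqrt{b_\alpha}\,BT_\alpha^*h$, so
$P_{F^2\otimes\cG}|_\cH=K_T$.

A subspace that reduces $T$ to a unitary tuple reduces $V$, by extremality. It
lies in $\cK_u$ by \eqref{reducing}. Conversely, a direct summand of $U$ is
unitary. The closed span of all such subspaces is again one of them, which gives
the decomposition of $T$.
\end{proof}

\section{Polynomial domains and the Cuntz--Toeplitz algebra}\label{S5}

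Here $f=p$ is a polynomial of degree $m$. We compute $C^*(W)$ and use it to
recognize the extremal and unitary tuples. For other classes of weights, Helmer
and Solel \cite{HS} study weighted Toeplitz algebras that contain $C^*(S)$. The
main point below is the reverse inclusion, which comes from Doeblin's contraction
argument for Markov chains.

Let $\fD:=\overline{\rm span}\{S_\sigma S_\sigma^*:\sigma\in\FF_n^+\}$. This is a
$C^*$-algebra of diagonal operators. It contains every diagonal operator whose
entries have oscillation on $\sigma\FF_n^+$ tending to $0$, uniformly as
$|\sigma|\to\infty$. For $T\in\cD_p(\cH)$, put
$$
\Xi_i(T):=\sum_{\beta\in\FF_n^+} a_{g_i\beta}T_\beta T_\beta^*,
\qquad\text{so that}\qquad \Phi_T(I)=\sum_{i=1}^nT_i\,\Xi_i(T)\,T_i^*.
$$
The operator $\Xi_i:=\Xi_i(W)$ is diagonal, with entries
$b_{g_i\gamma}/b_\gamma$, and
\begin{equation}\label{polar}
W_i=S_i\,\Xi_i^{-1/2}.
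\end{equation}
These entries lie between $a:=\min_ia_{g_i}$ and $\kappa:=\max_i\|\Xi_i\|$.

\begin{theorem}\label{cuntz}
If $p$ is a positive regular polynomial, then $\Xi_1,\ldots,\Xi_n\in\fD$ and
$$
\overline{\rm span}\{W_\alpha W_\beta^*:\alpha,\beta\in\FF_n^+\}=C^*(W)=C^*(S).
$$
\end{theorem}

\begin{proof}
Set $\theta:=a/\kappa$. Consider two words with the same first $M\ge2m$ letters
$x_1,\ldots,x_M$. For $0\le k\le M$, let $h_k$ and $h_k'$ be the coefficients $b$
of the words obtained from them by deleting the first $k$ letters, and put
$t_k:=h_k/h'_k$. For $k\le M-m$, we have
$$
h_k=\sum_{j=1}^ma_{x_{k+1}\cdots x_{k+j}}h_{k+j},
$$
and the same relation holds for $h'$. So $t_k$ is a convex combination of
$t_{k+1},\ldots,t_{k+m}$, in which the weight of $t_{k+1}$ is
$a_{x_{k+1}}h'_{k+1}/h'_k\ge\theta$.

For $k\le M-m+1$, let $[\mu_k,\nu_k]$ be the convex hull of
$t_k,\ldots,t_{k+m-1}$. It contains every $t_j$ with $j<k$. By induction on $j$,
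$$
t_{k-j}-\mu_k\ge\theta^j(t_k-\mu_k),\qquad
\nu_k-t_{k-j}\ge\theta^j(\nu_k-t_k).
$$
Hence $\nu_{k-m}-\mu_{k-m}\le(1-\theta^m)(\nu_k-\mu_k)$ and
$\mu_{k-m}\ge\mu_k$, whenever $k\ge m$. Since
$\theta\le t_k/t_{k+1}\le\theta^{-1}$, we also have $\nu_k/\mu_k\le\theta^{-m}$.
Iterating from $k=M-m+1$, we get
$$
|t_0/t_1-1|\le\theta^{-m}(1-\theta^m)^{\lfloor M/m\rfloor-1}.
$$
If $x_1=g_i$, then $t_0/t_1=(h_0/h_1)/(h'_0/h'_1)$ is the quotient of the entries
of $\Xi_i$ at two arbitrary words beginning with $x_2\cdots x_M$. Therefore
$\Xi_i\in\fD$.

By \eqref{polar}, $C^*(W)\subseteq C^*(S)$. Since $S_j^*\fD S_j\subseteq\fD$ and
$DS_j=S_j(S_j^*DS_j)$ for $D\in\fD$, we also have $W_\alpha=S_\alpha D_\alpha$
with $D_\alpha$ invertible in $\fD$.

Next, let $|\sigma|\ge1$. Sort the factorizations of $\sigma\gamma$ according to
the factor that contains the last letter of $\sigma$. This gives
$$
b_{\sigma\gamma}=\sum_{\gamma=\delta\gamma'}c(\sigma,\delta)\,b_{\gamma'},
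\qquad
c(\sigma,\delta):=\sum_{\sigma=\beta\tau,\ |\tau|\ge1}b_\beta\,a_{\tau\delta}.
$$
Dividing by $b_{\sigma\gamma}$, we obtain
$S_\sigma S_\sigma^*=\sum_{|\delta|<m}c(\sigma,\delta)W_{\sigma\delta}
W_{\sigma\delta}^*$. Thus $\fD\subseteq\overline{\rm span}\{W_\gamma
W_\gamma^*\}$. Consequently, $\overline{\rm span}\{W_\alpha W_\beta^*\}$ contains
$W_\alpha\fD W_\beta^*=S_\alpha\fD S_\beta^*$ for all $\alpha$ and $\beta$, and
hence it contains $C^*(S)$.
\end{proof}

Let $\cO_n$ be the quotient of $C^*(S)$ by the compact operators. This is the
Cuntz algebra when $n\ge2$, and $C(\mathbb T)$ when $n=1$.

\begin{theorem}\label{unitary}
A tuple $T\in\cD_p(\cH)$ is extremal if and only if $T_i=\pi(W_i)$ for a unital
$*$-representation $\pi$ of $C^*(S)$. Moreover, the following statements are
equivalent:
\begin{enumerate}
\item[(i)] $T$ is unitary;
\item[(ii)] $T_i=\pi(W_i)$ for a representation $\pi$ that factors through
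$\cO_n$;
\item[(iii)] $T$ is coisometric and $[T_1,\ldots,T_n]:\cH^n\to\cH$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{cuntz}, the map in (P3) is unital and completely positive on
$C^*(S)$. Let $\pi$ be its Stinespring dilation. The equality
$P_\cH\pi(W_iW_i^*)|_\cH=T_iT_i^*$ shows that $\cH$ is co-invariant, so $\pi(W)$
is a dilation of $T$. If $T$ is extremal, then $\cH$ reduces $\pi$, and $T$ has
the required form.

Conversely, let $T=\pi_0(W)$. Any dilation of $T$ has a further dilation
$\pi(W)$. The compression of $\pi$ to $\cH$ agrees with $\pi_0$ on every
$W_\alpha W_\beta^*$, hence on $C^*(S)$. Being multiplicative, it forces $\cH$ to
reduce $\pi$. So $T$ is extremal.

Since $I-\Phi_{\pi(W)}(I)=\pi(P_\CC)$, (i) and (ii) are equivalent. They imply
(iii) by \eqref{polar}.

Assume (iii). The row $[T_1,\ldots,T_n]$ is also onto, because
$\sum T_i\Xi_i(T)T_i^*=I$. Let $V=\pi(W)$ be the minimal extremal dilation of
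$T$. It is unitary, by Proposition \ref{wold}. So, for every $k$, the map
$x\mapsto(V_\tau^*x)_{|\tau|=k}$ is a bijection of $\cK$ onto $\cK^{n^k}$, and it
carries $\cH$ onto $\cH^{n^k}$.

If $h\in\cH$ and $|\sigma|=k$, the vector $x=\pi(S_\sigma S_\sigma^*)h$ satisfies
$V_\tau^*x=\delta_{\sigma\tau}V_\sigma^*h\in\cH$ for $|\tau|=k$. Hence $x\in\cH$,
and $\cH$ is invariant under $\pi(\fD)$. Similarly, $x=V_i\pi(\Xi_i)h$ satisfies
$V_j^*x=\delta_{ij}h$, so $x\in\cH$. Since $\Xi_i^{-1}\in\fD$, it follows that
$V_i\cH\subseteq\cH$. By minimality, $T=V$.
\end{proof}

\begin{remark}\label{nonpoly}
Let $f=X_1+X_2+\sum_{k\ge1}X_1X_2^k$. Then $b_{g_2^k}=1$ and
$b_{g_1g_2^k}=k+1$. The unit vectors
$\xi_k=k^{-1/2}\sum_{k\le j<2k}e_{g_2^j}$ are approximately annihilated by $W_1$,
$W_1^*$, $W_2-I$, and $W_2^*-I$. So $C^*(W)$ has a character, whereas
$C^*(S_1,S_2)$ has none. Thus Theorem \ref{cuntz} does not hold for all $f$.
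\end{remark}

\section{Characteristic pairs and model theory}\label{S6}

We return to an arbitrary $f$. We define the characteristic pair of a tuple,
build a tuple from an abstract pair, and prove that the two constructions are
mutually inverse on c.n.u.\ tuples.

Let $T\in\cD_f(\cH)$, and let $V=(W\otimes I_\cG)\oplus U$ be its minimal
extremal dilation, as in Proposition \ref{wold}. Put $\cM:=\cK\ominus\cH$,
$A:=V|_\cM$, and $\cE:=\overline{\Delta_A\cM}$. By Theorem \ref{dilation}(ii) and
(P2), the operator
$$
\Psi:=K_A^*:F^2\otimes\cE\to\cM\subseteq\cK
$$
is a partial isometry with range $\cM$, and $\Psi(W_i\otimes I)=V_i\Psi$. It is
injective on $1\otimes\cE$, since $\Psi(1\otimes e)=\Delta_Ae$. Define
$\ell:\cE\to\cK_u$ by $\ell e:=P_{\cK_u}\Psi(1\otimes e)$, and set
$$
\Theta_T:=P_{F^2\otimes\cG}\Psi,\qquad
\Omega_T(\alpha,\beta):=\ell^*U_\alpha U_\beta^*\ell,\quad\alpha,\beta\in\FF_n^+.
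$$
We call $(\Theta_T,\Omega_T)$ the \emph{characteristic pair} of $T$.

The operator $\Theta_T$ is multi-analytic. Since $\Psi\Psi^*=I-P_\cH$,
\begin{equation}\label{fact}
I-\Theta_T\Theta_T^*=K_TK_T^*.
\end{equation}
By (P6), $\Theta_T\Theta_T^*=\Theta_{f,T}\Theta_{f,T}^*$. Applying
${\rm id}-\Phi_{W\otimes I}$ gives the same equality for the restrictions of the
two operators to the constants. Hence $\Theta_T$ and $\Theta_{f,T}$ agree, up to
a constant unitary, once the constants that they annihilate are discarded.

A positive definite kernel $\Omega:\FF_n^+\times\FF_n^+\to B(\cE)$ is
\emph{$f$-harmonic} if
$$
\Omega(\alpha,\beta)=\sum_{|\gamma|\ge1}a_\gamma\,
\Omega(\alpha\gamma,\beta\gamma),\qquad\alpha,\beta\in\FF_n^+,
$$
with weak convergence. The kernel $\Omega_T$ is $f$-harmonic because $U$ is
coisometric.

Conversely, given such an $\Omega$, write
$\Omega(\alpha,\beta)=\ell_\alpha^*\ell_\beta$, where the ranges of the operators
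$\ell_\beta$ span a Hilbert space $\cH_\Omega$. For a finite sum
$\xi=\sum\ell_\beta d_\beta$ with $d_\beta\in\cE$, harmonicity says that
$$
\sum_{|\gamma|\ge1}a_\gamma\Bigl\|\sum_\beta\ell_{\beta\gamma}d_\beta\Bigr\|^2
=\|\xi\|^2.
$$
So the maps $\ell_\beta d\mapsto\ell_{\beta g_i}d$ are well defined and bounded,
and they are the adjoints of a coisometric tuple in $\cD_f(\cH_\Omega)$. Let
$U^\Omega$ on $\cK_\Omega$ be the minimal extremal dilation of this tuple. It is
unitary, by Proposition \ref{wold}. With $\ell:=\ell_{g_0}$, we have
\begin{equation}\label{kolm}
\Omega(\alpha,\beta)=\ell^*U^\Omega_\alpha U^{\Omega*}_\beta\ell,\qquad
\cK_\Omega=\bigvee_{\alpha,\beta}U^\Omega_\alpha U^{\Omega*}_\beta\ell\cE.
\end{equation}

Let $\Theta:F^2\otimes\cE\to F^2\otimes\cG$ be multi-analytic, with constant term
$\Theta(0)\in B(\cE,\cG)$, and let $\Omega$ be an $f$-harmonic kernel with values
in $B(\cE)$. The pair $(\Theta,\Omega)$ is \emph{admissible} if
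\begin{enumerate}
\item[(A1)] the formula
$\Psi(W_\alpha1\otimes e):=\Theta(W_\alpha1\otimes e)\oplus U^\Omega_\alpha\ell e$
defines a partial isometry from $F^2\otimes\cE$ into
$(F^2\otimes\cG)\oplus\cK_\Omega$;
\item[(A2)] $\Psi$ is injective on $1\otimes\cE$;
\item[(A3)] $\|\Theta(0)^*d\|<\|d\|$ for every nonzero $d\in\cG$.
\end{enumerate}
In this case, we let $\mathbb T(\Theta,\Omega)$ be the compression of
$(W\otimes I_\cG)\oplus U^\Omega$ to the co-invariant subspace
$$
\mathbb H(\Theta,\Omega):=\bigl[(F^2\otimes\cG)\oplus\cK_\Omega\bigr]
\ominus\Psi(F^2\otimes\cE).
$$
Two pairs \emph{coincide} if there are unitaries $\tau:\cE\to\cE'$ and
$\tau_*:\cG\to\cG'$ such that $(I\otimes\tau_*)\Theta=\Theta'(I\otimes\tau)$ and
$\tau\,\Omega(\alpha,\beta)=\Omega'(\alpha,\beta)\,\tau$ for all $\alpha,\beta$.

\begin{theorem}\label{model}
Let $f$ be any positive regular free holomorphic function.
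\begin{enumerate}
\item[(i)] If $T\in\cD_f(\cH)$ is c.n.u., then its characteristic pair is
admissible, and $T$ is unitarily equivalent to $\mathbb T(\Theta_T,\Omega_T)$.
\item[(ii)] If $(\Theta,\Omega)$ is admissible, then $\mathbb T(\Theta,\Omega)$
is a c.n.u.\ element of $\cD_f$ whose characteristic pair coincides with
$(\Theta,\Omega)$.
\item[(iii)] Two c.n.u.\ elements of $\cD_f$ are unitarily equivalent if and only
if their characteristic pairs coincide.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $T\in\cD_f(\cH)$ be arbitrary. The subspace
$\bigvee U_\beta^*\ell\cE$ is co-invariant for $U$. The compression of $U$ to it
is the coisometric tuple constructed from $\Omega_T$, and $U$ is an extremal
dilation of that tuple. By Theorem \ref{dilation}(i), the subspace
$$
\cK_0:=\bigvee_{\alpha,\beta}U_\alpha U_\beta^*\ell\cE
$$
reduces $U$. Moreover, $(U|_{\cK_0},\ell)$ can be identified with
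$(U^{\Omega_T},\ell)$.

A reducing subspace of $U$ lies in $\cH$ exactly when it is orthogonal to the
range of $\Psi$. This means that it is orthogonal to every $U_\alpha\ell\cE$, or
equivalently to $\cK_0$. By Proposition \ref{wold},
\begin{equation}\label{upart}
\text{the unitary part of $T$ acts on } \cK_u\ominus\cK_0.
\end{equation}

We prove (i). If $T$ is c.n.u., then $\cK_u=\cK_0$. So the operator in (A1) is
$K_A^*$, which satisfies (A1) and (A2), and the model space is
$\cK\ominus\cM=\cH$. We have $\Theta_T^*(1\otimes d)=1\otimes\Theta_T(0)^*d$ and
$K_T^*(1\otimes d)=\Delta_Td$. Hence \eqref{fact} gives
$$
\|d\|^2-\|\Theta_T(0)^*d\|^2=\|\Delta_Td\|^2,\qquad
d\in\cG=\overline{\Delta_T\cH},
$$
and (A3) follows.

We prove (ii). Let $V:=(W\otimes I_\cG)\oplus U^\Omega$, which is extremal by
Proposition \ref{wold}. Let $\cM$ be the range of $\Psi$, and put
$\cH:=\cM^\perp$ and $T:=\mathbb T(\Theta,\Omega)$. Since
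$\Psi(W_i\otimes I)=V_i\Psi$ and $P_\cM=\Psi\Psi^*$,
\begin{equation}\label{PM}
\Phi_V^k(P_\cM)=\Psi\bigl(\Phi_W^k(I)\otimes I\bigr)\Psi^*,\qquad k\ge0.
\end{equation}
Therefore $A:=V|_\cM$ is a pure element of $\cD_f(\cM)$.

By Theorem \ref{dilation}(i), the orthogonal complement of $\bigvee V_\alpha\cH$
reduces $V$. It lies in $\cM$, so $V$ is pure on it. By \eqref{reducing}, it
equals $F^2\otimes\cG_0$ for some $\cG_0\subseteq\cG$. For $d\in\cG_0$, we have
$\|d\|=\|\Psi^*(1\otimes d)\|=\|\Theta(0)^*d\|$, so $\cG_0=\{0\}$ by (A3). Hence
$V$ is the minimal extremal dilation of $T$.

Let $\Psi_0e:=\Psi(1\otimes e)$. By \eqref{PM} and (P1),
$\Psi_0\Psi_0^*=P_\cM-\Phi_V(P_\cM)=\Delta_A^2$. By (A2) and the polar
decomposition, $\Psi_0=\Delta_A\tau$ for a unitary
$\tau:\cE\to\overline{\Delta_A\cM}$. Both $\Psi$ and $K_A^*(I\otimes\tau)$
intertwine $W\otimes I$ with $V$, and they agree on the constants, so they are
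equal. Together with \eqref{kolm}, this shows that $(\Theta,\Omega)$ coincides
with the characteristic pair of $T$. By \eqref{kolm} and \eqref{upart}, $T$ is
c.n.u.

We prove (iii). By Theorem \ref{dilation}(i), a unitary equivalence of two tuples
extends to their minimal extremal dilations. It preserves the decomposition of
Proposition \ref{wold} and the space $\cM$, so the pairs coincide.

Conversely, suppose that the pairs coincide by means of $\tau$ and $\tau_*$. The
map $\ell_\beta e\mapsto\ell'_\beta\tau e$ is a unitary equivalence of the
coisometric tuples on $\cH_\Omega$ and $\cH_{\Omega'}$. It extends to a unitary
$Z:\cK_\Omega\to\cK_{\Omega'}$ intertwining $U^\Omega$ and $U^{\Omega'}$. The
unitary $(I\otimes\tau_*)\oplus Z$ intertwines the two dilations and carries
$\Psi$ to $\Psi'(I\otimes\tau)$. Hence the two models are unitarily equivalent,
and (i) finishes the proof.
\end{proof}

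For a polynomial, admissibility can be stated without reference to dilations. We
keep the notation $W_\alpha$ for the images of these operators in $\cO_n$.

\begin{corollary}\label{concrete}
Let $f=p$ be a polynomial. The formula
$\Omega(\alpha,\beta)=\omega(W_\alpha W_\beta^*)$ is a bijection between the
$p$-harmonic kernels and the completely positive maps $\omega:\cO_n\to B(\cE)$.
Condition {\rm(A1)} holds if and only if
$$
\Pi:=\Theta^*\Theta+
\bigl[\sqrt{b_\alpha b_\beta}\;\omega(W_\alpha^*W_\beta)\bigr]_{\alpha,\beta\in\FF_n^+}
$$
defines an orthogonal projection on $F^2\otimes\cE$. Condition {\rm(A2)} then says
that $\Pi$ is injective on $1\otimes\cE$.
\end{corollary}

\begin{proof}
Given $\Omega$, Theorem \ref{unitary} gives $U^\Omega=\pi(W)$ for a
representation $\pi$ of $\cO_n$, and we put $\omega:=\ell^*\pi(\cdot)\ell$. By
Theorem \ref{cuntz}, $\omega$ is determined by $\Omega$. Conversely, every
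$\omega$ gives a harmonic kernel, because $\sum a_\gamma W_\gamma W_\gamma^*=I$
in $\cO_n$. Since $e_\alpha=\sqrt{b_\alpha}\,W_\alpha1$, the matrix $\Pi$ is that
of $\Psi^*\Psi$.
\end{proof}

If $p=X_1+\cdots+X_n$, then $A$ is a pure row isometry, so $\Psi$ is an isometry.
Conditions (A1) and (A2) become
$$
I-\Theta^*\Theta=[\omega(S_\alpha^*S_\beta)],
$$
and we obtain the classification of Ball and Vinnikov \cite{BV}. If also $n=1$,
this equation forces $\omega$ to be the measure $(I-\Theta^*\Theta)\,dm$ on the
circle, and Theorem \ref{model} is the Sz.-Nagy--Foia\c s model. Our last result
shows that, among polynomials, this is the only case in which the characteristic
function of \cite{Po} suffices.

\begin{corollary}\label{dichotomy}
Let $p$ be a positive regular polynomial in $n$ variables.
\begin{enumerate}
\item[(i)] Every c.n.u.\ element of $\cD_p$ is absolutely continuous if and only
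if $n=1$.
\item[(ii)] $\Theta_{p,T}$ is a complete unitary invariant for the c.n.u.\
elements of $\cD_p$ if and only if $n=1$ and $\deg p=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda>0$ satisfy $\sum_ka_{g_1^k}\lambda^{2k}=1$.

Suppose that $n\ge2$, and consider the tuples $T^\zeta=(\zeta\lambda,0,\ldots,0)$
on $\CC$, where $|\zeta|=1$. They are coisometric and pairwise inequivalent. By
Theorem \ref{unitary}(iii) they are not unitary, so they are c.n.u. Since
$\sum_k\Phi_{T^\zeta}^k(1)=\infty$, they have no nonzero Bessel vectors and are
not absolutely continuous. Each $\Theta_{p,T^\zeta}$ is the zero map from
$F^2\otimes\CC^{N-1}$ to $\{0\}$. So both properties fail.

Suppose that $n=1$. A coisometric normal operator in $\cD_p$ is injective, hence
unitary by Theorem \ref{unitary}. So Theorem \ref{commuting} shows that c.n.u.\
operators are absolutely continuous. If $\deg p=1$, statement (ii) is the theorem
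of Sz.-Nagy and Foia\c s \cite{SzF}, after rescaling.

If $\deg p\ge2$, let $T=\lambda S^*$, where $S$ is the unilateral shift. The
operators $T$ and $T\oplus T$ are coisometric and inequivalent. They are c.n.u.,
because each of their nonzero direct summands has a kernel. Since $N\ge2$ and $T$
is onto, $C(T)$ and $C(T\oplus T)$ are coisometries with infinite dimensional
kernels. So both characteristic functions are the zero map from
$F^2\otimes\ell^2$ to $\{0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMR} {\sc A.~Aleman, M.~Hartz, J.~E.~McCarthy, and S.~Richter},
Factorizations induced by complete Nevanlinna--Pick factors, {\it Adv. Math.}
{\bf 335} (2018), 372--404.

\bibitem{AL} {\sc \'E.~Amar and A.~Lederer}, Points expos\'es de la boule unit\'e
de $H^\infty(D)$, {\it C. R. Acad. Sci. Paris S\'er. A} {\bf 272} (1971),
1449--1452.

\bibitem{BV} {\sc J.~A.~Ball and V.~Vinnikov}, Lax--Phillips scattering and
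conservative linear systems: a Cuntz-algebra multidimensional setting,
{\it Mem. Amer. Math. Soc.} {\bf 178} (2005), no.~837.

\bibitem{BBD} {\sc B.~V.~R.~Bhat, T.~Bhattacharyya, and S.~Dey}, Standard
noncommuting and commuting dilations of commuting tuples, {\it Trans. Amer. Math.
Soc.} {\bf 356} (2004), 1551--1568.

\bibitem{BHM} {\sc K.~Bickel, M.~Hartz, and J.~E.~McCarthy}, A multiplier algebra
functional calculus, {\it Trans. Amer. Math. Soc.} {\bf 370} (2018), 8467--8482.

\bibitem{CD} {\sc R.~Clou\^atre and K.~R.~Davidson}, Absolute continuity for
commuting row contractions, {\it J. Funct. Anal.} {\bf 271} (2016), 620--641.

\bibitem{DK} {\sc K.~R.~Davidson and E.~G.~Katsoulis}, Dilation theory, commutant
lifting and semicrossed products, {\it Doc. Math.} {\bf 16} (2011), 781--868.

\bibitem{DLP} {\sc K.~R.~Davidson, J.~Li, and D.~R.~Pitts}, Absolutely continuous
representations and a Kaplansky density theorem for free semigroup algebras,
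{\it J. Funct. Anal.} {\bf 224} (2005), 160--191.

\bibitem{Ha} {\sc V.~P.~Havin}, Weak completeness of the space $L^1/H^1_0$,
{\it Vestnik Leningrad. Univ.} (1973), no.~13, 77--81.

\bibitem{HS} {\sc L.~Helmer and B.~Solel}, Weighted Cuntz algebras,
arXiv:2006.10372.

\bibitem{JM} {\sc M.~T.~Jury and R.~T.~W.~Martin}, The Smirnov classes for the
Fock space and complete Pick spaces, {\it Indiana Univ. Math. J.} {\bf 70}
(2021), 269--284.

\bibitem{Ke} {\sc M.~Kennedy}, The structure of an isometric tuple, {\it Proc.
London Math. Soc.} {\bf 106} (2013), 1157--1177.

\bibitem{KY} {\sc M.~Kennedy and D.~Yang}, A non-self-adjoint Lebesgue
decomposition, {\it Anal. PDE} {\bf 7} (2014), 497--512.

\bibitem{MaSa} {\sc R.~T.~W.~Martin and J.~Sampat}, A non-commutative de
Branges--Rovnyak model for row contractions, arXiv:2601.05211.

\bibitem{Mo} {\sc M.~C.~Mooney}, A theorem on bounded analytic functions,
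{\it Pacific J. Math.} {\bf 43} (1972), 457--463.

\bibitem{MS} {\sc P.~S.~Muhly and B.~Solel}, Representations of Hardy algebras:
absolute continuity, intertwiners, and superharmonic operators, {\it Integral
Equations Operator Theory} {\bf 70} (2011), 151--203.

\bibitem{Po-isometric} {\sc G.~Popescu}, Isometric dilations for infinite
sequences of noncommuting operators, {\it Trans. Amer. Math. Soc.} {\bf 316}
(1989), 523--536.

\bibitem{Po-charact} {\sc G.~Popescu}, Characteristic functions for infinite
sequences of noncommuting operators, {\it J. Operator Theory} {\bf 22} (1989),
51--71.

\bibitem{Po-funct} {\sc G.~Popescu}, Functional calculus for noncommuting
operators, {\it Michigan Math. J.} {\bf 42} (1995), 345--356.

\bibitem{Po} {\sc G.~Popescu}, Operator theory on noncommutative domains,
{\it Mem. Amer. Math. Soc.} {\bf 205} (2010), no.~964; arXiv:math/0703062.

\bibitem{Po-24} {\sc G.~Popescu}, Noncommutative domains, universal operator
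models, and operator algebras, I and II, arXiv:2404.09072 and arXiv:2404.09073.

\bibitem{SzF} {\sc B.~Sz.-Nagy and C.~Foia\c s}, {\it Harmonic Analysis of
Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{Ue} {\sc Y.~Ueda}, On peak phenomena for non-commutative $H^\infty$,
{\it Math. Ann.} {\bf 343} (2009), 421--429.

\end{thebibliography}

\end{document}
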